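\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mp}{\mathcal{M}^{+}(\R^n)}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\PP}{\mathbf{P}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}
\title[Wolff's inequality for intrinsic potentials]
{A short proof of Wolff's inequality for intrinsic nonlinear potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Verbitsky characterized the measures $\sigma$ for which the equation
\[
-\Delta_p u=\sigma u^q \quad\text{in } \R^n, \qquad 0<q<p-1,
\]
has a positive solution in $L^r(\R^n)$, and proved an inequality of Wolff
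type for the associated intrinsic potential. We derive both results, and
their fractional versions, from a pointwise bound for a fractional maximal
function and a monotone iteration. The proof needs neither discrete
Littlewood--Paley spaces nor the bilateral pointwise estimates of solutions.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

We write $\Mp$ for the cone of nonnegative locally finite Borel measures on
$\R^n$, $B(x,\rho)$ for open balls, and $\Q$ for the family of half-open
dyadic cubes. If $1<p<\infty$ and $0<\alpha<\frac np$, the Wolff potential of
$\nu\in\Mp$ is
\begin{equation}\label{wolff}
\W_{\alpha,p}\nu(x)=\int_0^\infty
\left[\frac{\nu(B(x,\rho))}{\rho^{n-\alpha p}}\right]^{\frac1{p-1}}
\frac{d\rho}{\rho}.
\end{equation}
The inequalities of Wolff \cite{HW} and of Muckenhoupt and Wheeden \cite{MW}
compare its $L^r$ norm with a sum over dyadic cubes and with the norm of a
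fractional maximal function.

For $1<p<n$, the potential $\W_{1,p}\nu$ controls the problem
\begin{equation}\label{data}
-\Delta_p u=\nu,\quad u\ge0\quad\text{in }\R^n,\qquad
\liminf_{x\to\infty}u(x)=0,
\end{equation}
where $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$. Indeed, by the
theorem of Kilpel\"ainen and Mal\'y \cite{KM}, there is $A=A(n,p)\ge1$ such
that every $p$-superharmonic solution of \eqref{data} satisfies
\begin{equation}\label{km}
A^{-1}\,\W_{1,p}\nu\le u\le A\,\W_{1,p}\nu\quad\text{everywhere in }\R^n.
\end{equation}

Our subject is the problem
\begin{equation}\label{pde}
-\Delta_p u=\sigma u^q,\quad u\ge0\quad\text{in }\R^n,\qquad
\liminf_{x\to\infty}u(x)=0,
\end{equation}
with $0<q<p-1$ and $\sigma\in\Mp$. A solution is a $p$-superharmonic function
$u\in L^q_{\rm loc}(\sigma)$ whose Riesz measure $-\Delta_pu$ equals
$u^q\,d\sigma$. For a supersolution, this measure is at least $u^q\,d\sigma$.
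Brezis and Kamin \cite{BK} treated bounded solutions for $p=2$, and Seesanea
and Verbitsky \cite{SV} found sufficient conditions for solvability in
$L^r(\R^n)$.

To describe general solutions, Cao and Verbitsky \cite{CV} attached to a Borel
set $E$ the best constant $\varkappa(E)\in[0,\infty]$ in
\begin{equation}\label{varkappa}
\|\varphi\|_{L^q(E,\,d\sigma)}\le\varkappa(E)\,
\|\Delta_p\varphi\|_{L^1(\R^n)}^{\frac1{p-1}},
\end{equation}
where $\varphi\ge0$ is $p$-superharmonic, $\Delta_p\varphi\in L^1(\R^n)$, and
$\liminf_{x\to\infty}\varphi(x)=0$. They introduced the intrinsic potential
\[
\K_{1,p,q}\sigma(x)=\int_0^\infty
\left[\frac{\varkappa(B(x,\rho))^{\frac{q(p-1)}{p-1-q}}}{\rho^{n-p}}
\right]^{\frac1{p-1}}\frac{d\rho}{\rho},
\]
and showed that the minimal positive solution of \eqref{pde} satisfies
\begin{equation}\label{bilateral}
u\approx(\W_{1,p}\sigma)^{\frac{p-1}{p-1-q}}+\K_{1,p,q}\sigma.
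\end{equation}
Verbitsky \cite{V1} then settled the question of solvability in $L^r(\R^n)$.

\begin{Thm}[\cite{V1}]\label{thm1}
Suppose $1<p<n$, $0<q<p-1$, $\frac{n(p-1)}{n-p}<r<\infty$, and
$0\ne\sigma\in\Mp$. Each of the following statements implies the others.

{\rm(i)} Problem \eqref{pde} has a positive solution in $L^r(\R^n)$.

{\rm(ii)} Problem \eqref{pde} has a positive supersolution in $L^r(\R^n)$.

{\rm(iii)} $\K_{1,p,q}\sigma\in L^r(\R^n)$.

{\rm(iv)} The series in \eqref{est1} converges.

\noindent In addition, with constants depending only on $p,q,r,n$,
\begin{equation}\label{est1}
\|\K_{1,p,q}\sigma\|^r_{L^r(\R^n)}\approx\sum_{Q\in\Q}
\frac{\varkappa(Q)^{\frac{qr}{p-1-q}}}{|Q|^{\frac{(n-p)r}{n(p-1)}-1}}.
\end{equation}
\end{Thm}

There is a parallel theorem for the integral equation
\begin{equation}\label{int}
u=\W_{\alpha,p}(u^q\,d\sigma)\quad\text{in }\R^n,\qquad
0\le u\in L^q_{\rm loc}(\sigma),
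\end{equation}
whose supersolutions are defined by writing $\ge$ in place of $=$. For $p=2$
this is, up to a constant, the integral form of
$(-\Delta)^\alpha u=\sigma u^q$. The constants $\kappa(Q)$ and the potential
$\K_{\alpha,p,q}\sigma$ below are defined in Sec.~\ref{sec2}.

\begin{Thm}[\cite{V1}]\label{thm2}
Suppose $1<p<\infty$, $0<\alpha<\frac np$, $0<q<p-1$, and $0\ne\sigma\in\Mp$.
For $\frac{n(p-1)}{n-\alpha p}<r<\infty$, equation \eqref{int} has a positive
solution (equivalently, supersolution) in $L^r(\R^n)$ exactly when
$\K_{\alpha,p,q}\sigma\in L^r(\R^n)$, and
\begin{equation}\label{est2}
\|\K_{\alpha,p,q}\sigma\|^r_{L^r(\R^n)}\approx\sum_{Q\in\Q}
\frac{\kappa(Q)^{\frac{qr}{p-1-q}}}{|Q|^{\frac{(n-\alpha p)r}{n(p-1)}-1}},
\end{equation}
with constants depending only on $\alpha,p,q,r,n$. For
$0<r\le\frac{n(p-1)}{n-\alpha p}$, every supersolution in $L^r(\R^n)$ is
trivial, that is, it vanishes $\sigma$-a.e.
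\end{Thm}

The proof in \cite{V1} starts from the existence theorem of \cite{CV} and the
estimates \eqref{bilateral}. To bound the potential by the series, it develops
equivalent norms on discrete Littlewood--Paley spaces, and combines them with
estimates for the solution of a localized equation on each dyadic cube. Later,
Verbitsky \cite{V2} showed that the series may be replaced by the integral of
a power of a maximal function built from the constants $\kappa(B)$. In
\cite{V3} he gave a new approach to the upper bound in \eqref{bilateral}.

We take the maximal function of \cite{V2} as the starting point. Its $L^r$
norm $N$ is bounded, for elementary reasons, both by the norm of the potential
and by the $r$th root of the series. The main observation
(Lemma~\ref{key}) is that $N$ alone controls the iteration
$u\mapsto\W_{\alpha,p}(u^qd\sigma)$, and so produces a solution with
$\|u\|_{L^r}\le CN$. In turn, the norm of any supersolution controls both the
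potential and the series. This closed chain of inequalities gives the
existence criterion, the estimates \eqref{est1} and \eqref{est2}, and their
maximal form from \cite{V2}, all at once. It does not use \eqref{bilateral},
the localized equations, or the Littlewood--Paley norms.

Two of our three lemmas are known. Lemma~\ref{mw} is the classical inequality
for measures, and Lemma~\ref{nec} comes from \cite{CV}. Both are also used in
\cite{V1}, and we include their short proofs. As a result, Theorem~\ref{thm2}
depends on nothing deeper than the Besicovitch maximal theorem.
Theorem~\ref{thm1} also uses known facts about \eqref{data}, which are listed
in Sec.~\ref{sec4}.

Sec.~\ref{sec2} contains the notation and the inequality for measures. The two
estimates involving $\sigma$ are proved in Sec.~\ref{sec3}, and both theorems
are deduced from them in Sec.~\ref{sec4}.

\section{Nonlinear potentials of set functions}\label{sec2}

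Fix $1<p<\infty$, $0<\alpha<\frac np$, $0<q<p-1$, $0<r<\infty$, and
$0\ne\sigma\in\Mp$. Put
\[
\beta=n-\alpha p,\qquad \theta=\frac q{p-1}\in(0,1),\qquad
\W=\W_{\alpha,p}.
\]
Constants denoted by $C$ depend only on $\alpha,p,q,r,n$, and $\|\cdot\|_r$ is
the (quasi)norm of $L^r(\R^n)$. A cube $Q$ has side length $\ell(Q)$ and
concentric triple $3Q$. The restriction of $\nu$ to $E$ is $\nu_E$.

For a Borel set $E$, let $\kappa(E)\in[0,\infty]$ be the best constant such
that
\[
\|\W\nu\|_{L^q(E,\,d\sigma)}\le\kappa(E)\,\nu(\R^n)^{\frac1{p-1}}
\]
for all finite $\nu\in\Mp$. In terms of
$m(E)=\kappa(E)^{\frac{q(p-1)}{p-1-q}}$, this inequality reads
\begin{equation}\label{m}
\int_E(\W\nu)^q\,d\sigma\le m(E)^{1-\theta}\,\nu(\R^n)^\theta.
\end{equation}
It is clear from \eqref{m} that the set function $m$ is monotone and that
$m^{1-\theta}$ is subadditive.

For any monotone set function $\mu\ge0$, define $\W\mu$ by \eqref{wolff}, and
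let
\[
\M\mu(x)=\sup_{\rho>0}
\left[\frac{\mu(B(x,\rho))}{\rho^\beta}\right]^{\frac1{p-1}},\qquad
S(\mu)^r=\sum_{Q\in\Q}
\left[\frac{\mu(Q)}{\ell(Q)^\beta}\right]^{\frac r{p-1}}|Q|.
\]
The functions $\W\mu$ and $\M\mu$ are lower semicontinuous, because
$B(x,\rho)\subset B(y,\rho+|x-y|)$. The intrinsic potential in
Theorem~\ref{thm2} is $\K_{\alpha,p,q}\sigma=\W m$, and the series in
\eqref{est2} is $S(m)^r$.

Restricting the integral in \eqref{wolff} to an interval $(\rho,2\rho)$ gives
\begin{equation}\label{MW}
\M\mu\le C\,\W\mu.
\end{equation}
In particular, for each nonzero $\nu\in\Mp$ there is $c_\nu>0$ with
\begin{equation}\label{tail}
\W\nu(x)\ge c_\nu\,(1+|x|)^{-\frac\beta{p-1}},\qquad x\in\R^n.
\end{equation}
We pass between balls and cubes by means of the inclusions
\begin{equation}\label{incl}
B(x,\rho)\subset3Q\subset B(x,3\sqrt n\,\ell(Q)),\qquad
x\in Q,\quad \tfrac12\ell(Q)<\rho\le\ell(Q).
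\end{equation}
The first inclusion shows that
\[
(\M m)^r\le C\sum_{Q\in\Q}
\left[\frac{m(3Q)}{\ell(Q)^\beta}\right]^{\frac r{p-1}}\chi_Q.
\]
Since $m^{1-\theta}$ is subadditive, $m(3Q)\le C\max m(Q')$, where $Q'$ runs
over the $3^n$ dyadic cubes of side $\ell(Q)$ that make up $3Q$. Integrating,
and recalling \eqref{MW}, we obtain
\begin{equation}\label{easy}
\|\M m\|_r\le C\min\bigl\{\|\W m\|_r,\ S(m)\bigr\}.
\end{equation}

The next lemma is the classical inequality of Muckenhoupt, Wheeden and Wolff
\cite{MW,HW}; see \cite{JPW,HJ} for general exponents. The proof is a dyadic
form of the good-$\lambda$ argument of \cite{MW}.

\begin{Lem}\label{mw}
If $\nu\in\Mp$, then $\|\W\nu\|_r+S(\nu)\le C\,\|\M\nu\|_r$.
\end{Lem}

\begin{proof}
Let $s=1$ or $s=r$, and put
\[
a_Q=\left[\frac{\nu(3Q)}{\ell(Q)^\beta}\right]^{\frac s{p-1}},\qquad
H=\sup_{Q\in\Q}a_Q\chi_Q.
\]
By \eqref{incl}, we have $H\le C(\M\nu)^s$, and $\W\nu\le C\sum a_Q\chi_Q$
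when $s=1$. When $s=r$, we have $S(\nu)^r\le\int\sum a_Q\chi_Q\,dx$. It is
therefore enough to prove
\begin{equation}\label{FH}
\int_{\R^n}F^{r/s}\,dx\le C\int_{\R^n}H^{r/s}\,dx,\qquad
F=\sum_{Q\in\mathcal F}a_Q\chi_Q,
\end{equation}
for every finite family $\mathcal F\subset\Q$.

Given $R\in\Q$ and $k\ge0$, consider the $2^{kn}$ dyadic cubes $Q\subseteq R$
of side $2^{-k}\ell(R)$. Their triples lie in $3R$ and fall into $3^n$
families of pairwise disjoint cubes. Hence the mean of $\nu(3Q)/\ell(Q)^\beta$
over these $Q$ is at most $3^n2^{-k\alpha p}\,\nu(3R)/\ell(R)^\beta$. Let
$\delta=\min\{1,\frac{p-1}s\}$. Jensen's inequality and summation in $k$ give
\begin{equation}\label{pack}
\sum_{Q\subseteq R}a_Q^\delta\,|Q|\le C\,a_R^\delta\,|R|.
\end{equation}

Let $t,\varepsilon>0$. The set $\{F>t\}$ is the disjoint union of the maximal
cubes $R\in\mathcal F$ for which $\sum_{Q\in\mathcal F,\,Q\supseteq R}a_Q>t$.
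On such a cube, $F\le t+\sum_{Q\subseteq R}a_Q\chi_Q$ by maximality. If
$a_R>\varepsilon t$, then $R\subset\{H>\varepsilon t\}$. Otherwise, since
$\delta\le1$, Chebyshev's inequality and \eqref{pack} yield
\[
|R\cap\{F>2t\}|\le t^{-\delta}\sum_{Q\subseteq R}a_Q^\delta\,|Q|
\le C\varepsilon^\delta|R|.
\]
Thus
\[
|\{F>2t\}|\le C\varepsilon^\delta\,|\{F>t\}|+|\{H>\varepsilon t\}|.
\]
Integrate against $t^{r/s-1}dt$. Since $\int F^{r/s}dx<\infty$, the first term
on the right can be absorbed when $\varepsilon$ is small, and \eqref{FH}
follows.
\end{proof}

\section{Two maximal function estimates}\label{sec3}

The first estimate is what makes the iteration converge. Its proof splits
$\W\nu$ into a near part and a far part, as in \cite[Lemma 3.3]{V3}. There the
resulting bound is integrated in the radius, and the two parts lead to
$\K_{\alpha,p,q}\sigma$ and $\W\sigma$. Here we replace the far part by a
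point mass and take the supremum in the radius.

\begin{Lem}\label{key}
Let $\nu\in\Mp$. At every point where $\M m$ and $\W\nu$ are finite,
\[
\M\bigl[(\W\nu)^qd\sigma\bigr]\le C\,(\M m)^{1-\theta}\,(\W\nu)^\theta.
\]
\end{Lem}

\begin{proof}
Let $x$ be such a point. Put $h=\W\nu(x)$, $B=B(x,\rho)$, and
\[
\tilde\nu=\nu_{B(x,2\rho)}+\rho^\beta h^{p-1}\delta_x,
\]
where $\delta_x$ is the unit mass at $x$. By \eqref{MW},
$\tilde\nu(\R^n)\le C\rho^\beta h^{p-1}$.

Let $y\in B$. Then $B(y,t)\subset B(x,2\rho)$ for $t\le\rho$, and
$B(y,t)\subset B(x,2t)$ for $t>\rho$. Consequently,
\[
\W\nu(y)\le\W\tilde\nu(y)+2^{\frac\beta{p-1}}h.
\]
Also $x\in B(y,t)$ for $t>\rho$, so the point mass alone gives
$\W\tilde\nu(y)\ge\frac{p-1}\beta\,h$. Hence $\W\nu\le C\,\W\tilde\nu$ on $B$.
Applying \eqref{m} to $\tilde\nu$, we get
\[
\frac1{\rho^\beta}\int_B(\W\nu)^q\,d\sigma
\le\frac C{\rho^\beta}\,m(B)^{1-\theta}\bigl(\rho^\beta h^{p-1}\bigr)^\theta
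=C\left[\frac{m(B)}{\rho^\beta}\right]^{1-\theta}h^{(p-1)\theta}.
\]
Now raise both sides to the power $\frac1{p-1}$ and take the supremum in
$\rho$.
\end{proof}

\begin{Cor}\label{cor}
If $\nu\in\Mp$ and both $\M m$ and $\W\nu$ belong to $L^r(\R^n)$, then the
measure $(\W\nu)^qd\sigma$ is locally finite, and
\[
\bigl\|\W[(\W\nu)^qd\sigma]\bigr\|_r\le
C\,\|\M m\|_r^{1-\theta}\,\|\W\nu\|_r^\theta.
\]
\end{Cor}

\begin{proof}
Lemma~\ref{key} and H\"older's inequality give this bound for
$\M[(\W\nu)^qd\sigma]$. That function is then finite somewhere, so the measure
is locally finite and Lemma~\ref{mw} applies.
\end{proof}

The second estimate shows that a supersolution provides a measure which
dominates $m$. Both the statement and the use of the maximal theorem go back to
Cao and Verbitsky \cite[Sec.~4]{CV}.

\begin{Lem}\label{nec}
Let $0<u\in L^q_{\rm loc}(\sigma)$ and $d\omega=u^qd\sigma$. If
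$\W\omega\le Au$ $\sigma$-a.e.\ for a constant $A$, then
$m(E)\le CA^{\frac q{1-\theta}}\,\omega(E)$ for all bounded Borel sets $E$.
\end{Lem}

\begin{proof}
Let $\nu\in\Mp$ be finite. On the support of $\omega$, which is also that of
$\sigma$, define
\[
g(x)=\sup_{\rho>0}\frac{\nu(B(x,\rho))}{\omega(B(x,\rho))}.
\]
The Besicovitch maximal theorem \cite[Theorem 2.19]{Mat} states that
$\omega(\{g>t\})\le c_n\,\nu(\R^n)/t$ for $t>0$. Comparing integrands in
\eqref{wolff}, we see that
$\W\nu\le g^{\frac1{p-1}}\W\omega\le Ag^{\frac1{p-1}}u$ $\sigma$-a.e.
Therefore
\begin{align*}
\int_E(\W\nu)^qd\sigma\le A^q\int_Eg^\theta d\omega
&\le A^q\int_0^\infty\min\Bigl\{\omega(E),\frac{c_n\nu(\R^n)}t\Bigr\}\,
\theta t^{\theta-1}dt\\
&=\frac{A^qc_n^\theta}{1-\theta}\,\omega(E)^{1-\theta}\,\nu(\R^n)^\theta.
\end{align*}
The claim follows, since $m(E)$ is the smallest number for which \eqref{m}
holds.
\end{proof}

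\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec4}

For Theorem~\ref{thm1}, where $\alpha=1$, we need \eqref{km} and three further
known facts, none of which involves $\sigma$ or $q$. We write
$\nu\ll{\rm cap}_p$ if $\nu\in\Mp$ vanishes on compact sets of $p$-capacity
zero.
\begin{enumerate}
\item[(a)] If $\int\W_{1,p}\nu\,d\nu<\infty$, then $\nu\ll{\rm cap}_p$
(\cite{HW}; see \cite[Sec.~4.5]{AH}).
\item[(b)] If $\nu\ll{\rm cap}_p$ and $\W_{1,p}\nu\not\equiv\infty$, then
\eqref{data} has a minimal $p$-superharmonic solution $\PP\nu$. For two such
measures, $\nu_1\le\nu_2$ implies $\PP\nu_1\le\PP\nu_2$ \cite[Sec.~3]{PV}.
\item[(c)] If $p$-superharmonic functions $u_j\ge0$ on $\R^n$ increase to
$u\not\equiv\infty$, then $u$ is $p$-superharmonic \cite[Lemma 7.3]{HKM}, and
$-\Delta_pu_j\to-\Delta_pu$ in the sense of distributions \cite{TW}.
\end{enumerate}

For $\alpha=1$ we have $A^{-1}\kappa\le\varkappa\le A\kappa$. The upper bound
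is immediate from \eqref{km}. For the lower bound, write a finite measure
$\nu$ as a weak limit of nonnegative $\nu_j\in C_0^\infty(\R^n)$ of no larger
mass. Then $\nu(B)\le\liminf\nu_j(B)$ for open balls $B$, so
$\W\nu\le\liminf\W\nu_j\le A\liminf\PP\nu_j$. It remains to apply
\eqref{varkappa} to $\PP\nu_j$ and use Fatou's lemma. Thus we may replace
$\varkappa$ by $\kappa$ in Theorem~\ref{thm1}.

We now prove the two theorems together. For \eqref{pde}, let $\G=\PP$ and let
$A$ be the constant in \eqref{km}. For \eqref{int}, let $\G=\W$ and $A=1$. In
both cases $\G$ preserves order, and $A^{-1}\W\nu\le\G\nu\le A\,\W\nu$.

\medskip
\emph{Step 1. A supersolution controls the potential and the series.}
Let $u\in L^r(\R^n)$ be a supersolution and $d\omega=u^qd\sigma$. Then
$\W\omega\le Au$, by definition or by \eqref{km}. If
$r\le n(p-1)/\beta$, then \eqref{tail} forces $\omega=0$, which is the last
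assertion of Theorem~\ref{thm2}. From now on, let $r>n(p-1)/\beta$.

If $u$ is positive, then Lemma~\ref{nec}, Lemma~\ref{mw} and \eqref{MW} give,
in this order,
\begin{equation}\label{step1}
\|\W m\|_r+S(m)\le C\bigl(\|\W\omega\|_r+S(\omega)\bigr)
\le C\,\|\M\omega\|_r\le C\,\|u\|_r.
\end{equation}

\medskip
\emph{Step 2. If $N=\|\M m\|_r<\infty$, there is a positive solution with}
\begin{equation}\label{step2}
\|u\|_r\le CN.
\end{equation}
As in \cite{CV}, we iterate from a small subsolution.

When $\G=\PP$, we first check that $\sigma\ll{\rm cap}_p$. Since $\M m$ is
finite somewhere, $m(B)<\infty$ for every ball $B$. By \eqref{m},
$\W\sigma_B<\infty$ $\sigma$-a.e.\ on $B$. So $\sigma_B$ is the increasing
limit of its restrictions to the sets $\{\W\sigma_B\le k\}$, and (a) applies
to each of these. Thus, in both cases, $\G\nu$ is defined whenever $\nu$ is
absolutely continuous with respect to $\sigma$ and $\W\nu\in L^r(\R^n)$.

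Fix a ball $B$ with $\sigma(B)>0$. The potential of $\chi_B\,dx$ is bounded
and is $O(|x|^{-\beta/(p-1)})$ at infinity, so it belongs to $L^r(\R^n)$. By
\eqref{tail}, it also has a positive lower bound on $B$. Corollary~\ref{cor},
applied to $\chi_B\,dx$, therefore shows that $\W\sigma_B\in L^r(\R^n)$.
Define
\[
\omega_0=\varepsilon\sigma_B,\qquad u_j=\G\omega_j,\qquad
d\omega_{j+1}=u_j^q\,d\sigma\qquad(j\ge0).
\]
Since $d\omega_{j+1}\le A^q(\W\omega_j)^qd\sigma$, Corollary~\ref{cor} shows
by induction that every $\omega_j$ is locally finite, every $u_j$ is well
defined, and
\begin{equation}\label{rec}
\|u_{j+1}\|_r\le CN^{1-\theta}\,\|u_j\|_r^\theta<\infty.
\end{equation}

By \eqref{tail}, $u_0>0$ everywhere, and $u_0^q\ge c\,\varepsilon^\theta$ on
$B$ with $c>0$ independent of $\varepsilon$. As $\theta<1$, we can choose
$\varepsilon>0$ so that $c\,\varepsilon^\theta\ge\varepsilon$. Then
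$\omega_0\le\omega_1$. Because $\G$ preserves order, both sequences $\omega_j$
and $u_j$ increase. In particular $\|u_j\|_r\le\|u_{j+1}\|_r$, and \eqref{rec}
yields $\|u_j\|_r\le CN$.

By monotone convergence, $u=\lim u_j$ satisfies \eqref{step2}, the measures
$\omega_j$ increase to $d\omega=u^qd\sigma$, and
$\W\omega=\lim\W\omega_j\le Au$. Hence $\W\omega$ is finite somewhere, and so
$u\in L^q_{\rm loc}(\sigma)$. If $\G=\W$, then $u=\W\omega$, which is
\eqref{int}. If $\G=\PP$, then (c) shows that $u$ is $p$-superharmonic and
$-\Delta_pu=\omega$. Finally, $\liminf_{x\to\infty}u(x)=0$ because
$u\in L^r(\R^n)$. So $u$ solves \eqref{pde}.

\medskip
\emph{Step 3. Conclusion.}
If there is a positive supersolution in $L^r(\R^n)$, then $\|\W m\|_r$ and
$S(m)$ are finite by \eqref{step1}. Conversely, if either of them is finite,
then $N<\infty$ by \eqref{easy}, and Step 2 provides a positive solution
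$u\in L^r(\R^n)$. For this solution, \eqref{step1}, \eqref{step2} and
\eqref{easy} give
\[
\|\W m\|_r+S(m)\le C\,\|u\|_r\le C\,\|\M m\|_r
\le C\min\bigl\{\|\W m\|_r,\ S(m)\bigr\}.
\]
This proves \eqref{est1} and \eqref{est2}, and with them both theorems. \qed

\begin{Rem}
If only the inequality \eqref{est2} is wanted, no equation has to be solved,
because $m$ is superadditive. To see this, let $E_1,\dots,E_k$ be disjoint
Borel subsets of $E$, where $m(E)<\infty$, and let $\nu_1,\dots,\nu_k$ be
probability measures. Applying \eqref{m} to $\nu=\sum_im(E_i)\nu_i$ gives
\[
\sum_im(E_i)^\theta\int_{E_i}(\W\nu_i)^qd\sigma
\le m(E)^{1-\theta}\Bigl(\sum_im(E_i)\Bigr)^\theta.
\]
The supremum of the left side over the $\nu_i$ is $\sum_im(E_i)$, whence
$\sum_im(E_i)\le m(E)$. The proof of Lemma~\ref{mw} uses only that $\nu$ is
monotone, superadditive, and finite on bounded sets. It therefore applies to
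$m$ whenever $\M m\in L^r(\R^n)$, and together with \eqref{easy} it gives
\eqref{est2}.
\end{Rem}

\begin{thebibliography}{HKM}

\bibitem[AH]{AH} D. R. Adams and L. I. Hedberg, \emph{Function Spaces and
Potential Theory}, Springer, Berlin, 1996.

\bibitem[BK]{BK} H. Brezis and S. Kamin, \emph{Sublinear elliptic equations in
$\R^n$}, Manuscripta Math. \textbf{74} (1992), 87--106.

\bibitem[CV]{CV} D. T. Cao and I. E. Verbitsky, \emph{Nonlinear elliptic
equations and intrinsic potentials of Wolff type}, J. Funct. Anal.
\textbf{272} (2017), 112--165; arXiv:1409.4076.

\bibitem[HW]{HW} L. I. Hedberg and T. H. Wolff, \emph{Thin sets in nonlinear
potential theory}, Ann. Inst. Fourier (Grenoble) \textbf{33} (1983), no.~4,
161--187.

\bibitem[HKM]{HKM} J. Heinonen, T. Kilpel\"ainen, and O. Martio,
\emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Oxford
Univ. Press, Oxford, 1993.

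\bibitem[HJ]{HJ} P. Honz\'{\i}k and B. J. Jaye, \emph{On the good-$\lambda$
inequality for nonlinear potentials}, Proc. Amer. Math. Soc. \textbf{140}
(2012), 4167--4180.

\bibitem[JPW]{JPW} B. Jawerth, C. P\'erez, and G. Welland, \emph{The positive
cone in Triebel--Lizorkin spaces and the relation among potential and maximal
operators}, Contemp. Math. \textbf{107} (1990), 71--91.

\bibitem[KM]{KM} T. Kilpel\"ainen and J. Mal\'y, \emph{The Wiener test and
potential estimates for quasilinear elliptic equations}, Acta Math.
\textbf{172} (1994), 137--161.

\bibitem[Mat]{Mat} P. Mattila, \emph{Geometry of Sets and Measures in
Euclidean Spaces}, Cambridge Univ. Press, Cambridge, 1995.

\bibitem[MW]{MW} B. Muckenhoupt and R. L. Wheeden, \emph{Weighted norm
inequalities for fractional integrals}, Trans. Amer. Math. Soc. \textbf{192}
(1974), 261--274.

\bibitem[PV]{PV} N. C. Phuc and I. E. Verbitsky, \emph{Uniqueness of entire
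solutions to quasilinear equations of $p$-Laplace type}, Math. Eng.
\textbf{5} (2023), no.~3; arXiv:2208.13272.

\bibitem[SV]{SV} A. Seesanea and I. E. Verbitsky, \emph{Solutions in Lebesgue
spaces to nonlinear elliptic equations with subnatural growth terms},
St. Petersburg Math. J. \textbf{31} (2020), 557--572.

\bibitem[TW]{TW} N. S. Trudinger and X.-J. Wang, \emph{On the weak continuity
of elliptic operators and applications to potential theory}, Amer. J. Math.
\textbf{124} (2002), 369--410.

\bibitem[V1]{V1} I. E. Verbitsky, \emph{Wolff's inequality for intrinsic
nonlinear potentials and quasilinear elliptic equations}, Nonlinear Anal.
\textbf{194} (2020); arXiv:1812.03418.

\bibitem[V2]{V2} I. E. Verbitsky, \emph{Quasilinear elliptic equations with
sub-natural growth terms and nonlinear potential theory}, Atti Accad. Naz.
Lincei Rend. Lincei Mat. Appl. \textbf{30} (2019), 733--758;
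arXiv:1905.08121.

\bibitem[V3]{V3} I. E. Verbitsky, \emph{Bilateral estimates of solutions to
quasilinear elliptic equations with sub-natural growth terms},
arXiv:2101.02368.

\end{thebibliography}
\end{document}
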